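# Critical Potts models with an arbitrary sequence of fixed and free boundaries: Exact one and two-point averages from conformal invariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burkhardt and Eisenriegler calculated the one and two-point averages of the spin $\sigma$ and energy $\epsilon$ in the semi-infinite critical Ising model with boundary conditions $+f+f+\dots$ and $-f+$. They left Potts models for future work.

In this paper the $Q$-state Potts model with $Q=2,3,4$ is treated for every finite sequence of free and fixed boundary segments, with any color on each fixed segment. Closed expressions are derived for $\langle\sigma\rangle$, $\langle\epsilon\rangle$, $\langle T\rangle$, $\langle\sigma\sigma\rangle$, $\langle\sigma\epsilon\rangle$, and $\langle\epsilon\epsilon\rangle$. The profiles are averages of exponentials of a Gaussian field whose boundary values run over a weight lattice. Each two-point average is a sum of at most two Gaussian averages, with hypergeometric coefficients that do not depend on the boundary conditions. The expressions are shown to be the only solutions of the conformal differential equations with the required limits, except for $\langle\sigma\sigma\rangle$ at $Q=4$, where uniqueness is left open.

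## I. Introduction

At criticality, a point where the boundary condition changes acts as a primary operator, and averages in its presence obey conformal differential equations [1,2]. Burkhardt and Xue [3] solved these equations for one switching point, obtaining Ising and Potts profiles. For the Ising model, Burkhardt and Guim [4] treated the sequence $+-+-\dots$, and Burkhardt and Eisenriegler [5] treated $+f+f+\dots$ and $-f+$. Chelkak, Hongler, and Izyurov [6] then proved convergence of the lattice Ising correlations for any arrangement of $+$, $-$, and $f$, and gave an algorithm for computing them.

Much less is known for $Q>2$. Cluster densities in a rectangle with two fixed and two free sides have been expressed by Appell functions [7]. Crossing probabilities for polygons are known as multiple contour integrals [8]. Two-point connectivities have been obtained for a uniform boundary [9]. To my knowledge, neither the profiles for a general boundary sequence nor the two-point averages with several switching points have been calculated. Both are obtained here for $Q=3$ and 4. For $Q=2$ the same formulas cover all sequences and are linear in Gaussian averages, so that no sign of a square root has to be chosen.

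Several ingredients are due to others. Affleck, Oshikawa, and Saleur [10] related the fixed and free boundaries of the three-state model to Dirichlet and Neumann boundaries of two bosons. The splitting of the boson stress tensor used below is that of Dong, Li, Mason, and Norton [11], an instance of the coset construction [12]. Boson correlations with many twist operators are taken from Refs. [13]. For four switching points, the relation between the conformal blocks in the partition function and level-one characters appears in Ref. [14]. The new step is to extract the bulk Potts correlations from the Gaussian theory. It relies on one free fermion for each root, none of which is singular at the switching points.

Section II states the results and works out special cases. They are derived in Sec. III, and Sec. IV contains concluding remarks. A uniqueness argument is given in the Appendix.

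## II. Exact results from conformal invariance

### A. Conformal differential equations

The model occupies the half plane $z=x+iy$, $y>0$, with switching points $\zeta_1<\dots<\zeta_{2N}$. On $I_j=(\zeta_{2j-1},\zeta_{2j})$ the spins have color $c_j$, and the rest of the $x$ axis is free. Two colors that meet directly are obtained by shrinking the free segment between them.

To each $Q$ we assign a root system of rank $r$ and Coxeter number $\ell$, with roots normalized by $\alpha^2=2$:

| $Q$ | roots | $r$ | $\ell$ | $\omega^2$ | $t$ | $\kappa$ | $\Delta_\sigma$ | $\Delta_\epsilon$ |
|---|---|---|---|---|---|---|---|---|
| 2 | $A_1$ | 1 | 2 | 1/2 | 1/16 | 16/3 | 1/16 | 1/2 |
| 3 | $A_2$ | 2 | 3 | 2/3 | 1/8 | 24/5 | 1/15 | 2/5 |
| 4 | $D_4$ | 4 | 6 | 1 | 1/4 | 4 | 1/16 | 1/4 |

The weight lattice $P$ splits into $Q$ classes modulo the root lattice $R$, and we identify these classes with the colors. The symbol $\omega$ denotes a shortest vector of a nonzero class. It satisfies $\alpha\cdot\omega=0,\pm1$. The $Q-1$ components of the spin are $\sigma=e^{2\pi i\omega\cdot c}$, one for each nonzero class. The last four columns are the known Potts indices, $t$ being that of a fixed-free switch. They can be written as

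$$t=\frac r{16},\qquad \kappa=\frac{6}{1+2t}=\frac{48}{r+8},\qquad \Delta_\sigma=\frac{\omega^2}{2\ell+4},\qquad \Delta_\epsilon=\frac2{\ell+2}.\tag{2.1}$$

Let $\langle\phi\rangle_0\propto y^{-2\Delta_\phi}$ be the profile for a uniform boundary of color 0. We write

$$\langle\phi_1\dots\phi_n\rangle=F_{\phi_1\dots\phi_n}\prod_k\langle\phi_k\rangle_0,$$

so that $F$ is conformally invariant. Let $Z$ be the universal factor of the partition function. We assume the following standard properties of the scaling limit [1–3,5,8].

**(a)** $Z$ is Möbius covariant with weight $t$ at each $\zeta_i$, and $\mathcal D_i(ZF)=0$, where

$$\mathcal D_i=-\frac\kappa4\partial_{\zeta_i}^2+\sum_{j\ne i}\Big(\frac{\partial_{\zeta_j}}{\zeta_{ij}}+\frac t{\zeta_{ij}^2}\Big)+\sum_k\Big(\frac{\partial_{z_k}}{\zeta_i-z_k}+\frac{\partial_{\bar z_k}}{\zeta_i-\bar z_k}+\Delta_kw_k(\zeta_i)^2\Big).\tag{2.2}$$

Here $\zeta_{ij}=\zeta_i-\zeta_j$ and $w_k(u)=(u-z_k)^{-1}-(u-\bar z_k)^{-1}$. Degenerate bulk operators obey their own null-vector equations.

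**(b)** For $N=1$, $Z=\zeta_{21}^{-2t}$, and $F_\sigma$ takes its uniform-boundary value when either segment shrinks away. For $N\geq2$, when a segment shrinks to length $\delta$,

$$\delta^{2t}ZF\to\eta\,Z'F',\tag{2.3}$$

where primes refer to the geometry without that segment. For a free segment, $\eta=1$ between equal colors and $\eta=0$ between different ones. For a fixed segment, $\eta=Q^{-1/2}$. These values follow from the cluster representation. By Euler's relation each cluster attached to fixed segments contributes $Q^{-1/2}$ to the loop weight, and no cluster may join two colors.

**(c)** Boundary dimensions are non-negative. Thus $k$ switching points merging on a scale $\delta$ give a singularity no stronger than $\delta^{-kt}$.

**(d)** Near a fixed segment the leading correction to $\sigma$ or $\epsilon$ is the stress tensor, of relative order $y^2$ [5]. Near a free segment of the three-state model, $\sigma$ expands in the conformal family of the boundary spin, of dimension $2/3$ [2].

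### B. Gaussian averages

Let $m_j(z)$ be the harmonic function equal to 1 on $I_j$ and 0 on the other fixed segments. Let $G(z,w)\simeq-\ln|z-w|$ be the Green function vanishing on all fixed segments. Both have zero normal derivative on the free segments. With $Y(z)=\prod_i(z-\zeta_i)^{1/2}$, cut along the $I_j$,

$$2\partial_zm_j=\frac{q_j(z)}{Y(z)},\qquad 2\partial_zG=-\frac1{Y(z)}\Big[\frac{Y(w)}{z-w}+\frac{Y(\bar w)}{z-\bar w}+q(z)\Big].\tag{2.4}$$

The real polynomials $q_j$ and $q$ have degree at most $N-2$. They are fixed by the prescribed increments of $m_j$ and $G$ across the free segments. We also define

$$\rho(z,w)=\Big|\frac{z-w}{z-\bar w}\Big|,\qquad g(z)=\lim_{w\to z}\,(G+\ln\rho)\ge0,$$

$$C_{jk}=\int\nabla m_j\cdot\nabla m_k\,d^2z,\qquad M_{ab}=\frac1\pi\int_{\zeta_{2a}}^{\zeta_{2a+1}}\frac{u^{b-1}du}{|Y(u)|},\quad 1\le a,b\le N-1.\tag{2.5}$$

Assign to $I_j$ a height $p_j\in P$ in the class $c_j$, and put $H(z)=\sum_jp_jm_j(z)$. The average over heights is

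$$[\![\,\cdot\,]\!]=\frac1\Theta\sum_pe^{-\pi\sum C_{jk}p_j\cdot p_k}\,(\,\cdot\,),\qquad [\![1]\!]=1,\tag{2.6}$$

with one height held fixed. For vectors $k_a\in P$ we define

$$\Big\langle\prod_aV_{k_a}(z_a)\Big\rangle=\exp\Big[-\tfrac12\sum_ak_a^2\,g(z_a)-\sum_{a<b}k_a\cdot k_b\,G(z_a,z_b)\Big]\,\Big[\!\!\Big[e^{2\pi i\sum_ak_a\cdot H(z_a)}\Big]\!\!\Big].\tag{2.7}$$

These averages are invariant under a common Weyl reflection of the $k_a$ and under a common shift of the heights by a root.

### C. One and two-point averages for an arbitrary sequence

The profiles are

$$F_\sigma=e^{-\omega^2g/2}\,[\![e^{2\pi i\omega\cdot H}]\!],\qquad F_\epsilon=2e^{-g}\,[\![\cos2\pi\alpha\cdot H]\!]-1,\tag{2.8}$$

where $\alpha$ is any root. The normalizing factor and the stress tensor are

$$Z=\prod_{i<j}\zeta_{ji}^{-r/8}\,|\det M|^{-r/2}\,\Theta,\qquad\langle T(z)\rangle=\sum_j\Big[\frac t{(z-\zeta_j)^2}+\frac{\partial_{\zeta_j}\ln Z}{z-\zeta_j}\Big].\tag{2.9}$$

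In two-point averages, $\sigma$ is represented by the operators $V_\omega$ of its class, and $\epsilon$ by operators $E_\alpha$ constructed in Sec. III. Their pair averages are

$$\langle V_\omega E_\alpha\rangle=\langle V_\omega(V_\alpha+V_{-\alpha})\rangle-s\,F_\sigma(z_1),$$

$$\langle E_\alpha E_{\alpha'}\rangle=\langle(V_\alpha+V_{-\alpha})(V_{\alpha'}+V_{-\alpha'})\rangle-s\,[F_\epsilon(z_1)+F_\epsilon(z_2)]-s'.\tag{2.10}$$

Here $\rho=\rho(z_1,z_2)$. We have $s=1$ if the scalar product of the two labels is even, and $s=\frac12(\rho+\rho^{-1})$ if it is odd. Also $s'=s$, except that $s'=\rho^2+\rho^{-2}-1$ for $\alpha'=\pm\alpha$.

The pairs of labels are divided into type $a$, listed below, and type $b$, consisting of all others.

| $Q$ | average | type $a$ | $A$ | $B$ |
|---|---|---|---|---|
| 2 | $\sigma\sigma$ | $\omega\cdot\omega'>0$ | 1/4 | 1/4 |
| 3 | $\sigma\sigma$, $\sigma\sigma^*$ | $\omega'=\pm\omega$ | 2/5 | 1/5 |
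| 3 | $\sigma\epsilon$ | $\omega\cdot\alpha=0$ | 2/5 | 1/5 |
| 3 | $\epsilon\epsilon$ | $\alpha'=\pm\alpha$ | 2/5 | 1/5 |
| 4 | $\sigma\sigma$, same component | $\omega'=\pm\omega$ | 3/4 | 1/4 |
| 4 | $\sigma\sigma$, different components | $\omega\cdot\omega'>0$ | 3/8 | 3/8 |
| 4 | $\sigma\epsilon$ | $\omega\cdot\alpha=0$ | 1/2 | 1/2 |
| 4 | $\epsilon\epsilon$ | $\alpha\cdot\alpha'$ even | 1 | 1/2 |

Let $\Phi_a$ and $\Phi_b$ be the arithmetic means of the pair averages over the two types. Then

$$F_{\phi_1\phi_2}=f_a(\rho)\,\Phi_a+f_b(\rho)\,\Phi_b,\tag{2.11}$$

$$f_a=\frac{B\rho^A}{A+B}\,{}_2F_1(A,\nu;2\nu;1-\rho^2),\qquad f_b=\frac{A\rho^{A+1}}{A+B}\,{}_2F_1(A+1,\nu;2\nu;1-\rho^2),\tag{2.12}$$

with $\nu=\frac12(A+B+1)$. For $Q=2$, $F_{\sigma\epsilon}$ and $F_{\epsilon\epsilon}$ equal the right-hand sides of Eq. (2.10). Equations (2.8)–(2.12) are the main results.

### D. Special boundary conditions

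When a free segment shrinks to length $\delta$, the weight in Eq. (2.6) acquires the factor $\delta^{(p_{j+1}-p_j)^2}$. Thus, where two colors meet, the height step is restricted to the shortest vectors of its class.

#### 1. Fixed, free, fixed

Take color 0 for $x<\zeta_1$, free spins for $\zeta_1<x<\zeta_2$, and a second color for $x>\zeta_2$. Then $e^{-g/2}=\cos\frac\gamma2$, and $H$ is a shortest vector times $m(z)$, where

$$\gamma=\arg\frac{z-\zeta_2}{z-\zeta_1},\qquad\cos\pi m=\frac{|z-\zeta_2|-|z-\zeta_1|}{\zeta_{21}}.$$

Equation (2.8) gives

$$F_\sigma=\begin{cases}\big(\cos\frac\gamma2\big)^{1/2}\cos\pi m,&Q=2,\\[1mm] \frac13\big(\cos\frac\gamma2\big)^{2/3}\big(e^{4\pi im/3}+2e^{-2\pi im/3}\big),&Q=3,\end{cases}$$

$$F_\epsilon=\cos\gamma-\frac{8\omega^2}{r}\,\frac y{\zeta_{21}}\sin\gamma.\tag{2.13}$$

Since $\cos^2\pi m=1-(2y/\zeta_{21})\tan\frac\gamma2$, the case $Q=2$ reproduces both $-f+$ profiles of Ref. [5], up to a global spin flip.

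#### 2. Three colors

Let three segments with spin values $\sigma_1=1$, $\sigma_2=e^{-2\pi i/3}$, and $\sigma_3=e^{2\pi i/3}$ cover the boundary of the three-state model. Then $g=0$, and $\pi m_j$ is the angle subtended by segment $j$. Six height configurations contribute with equal weight, giving

$$F_\sigma=\tfrac13\Big[\sigma_1e^{2\pi i(m_3-m_2)/3}+\sigma_2e^{2\pi i(m_1-m_3)/3}+\sigma_3e^{2\pi i(m_2-m_1)/3}\Big],$$

$$F_\epsilon=1-\tfrac43\sum_j\sin^2\pi m_j.\tag{2.14}$$

#### 3. Checks on the two-point averages

For one free segment,

$$\cos\tfrac{\gamma_1}2\cos\tfrac{\gamma_2}2\,(e^G+e^{-G})=\rho^{-1}\cos\tfrac{\gamma_1-\gamma_2}2+\rho\cos\tfrac{\gamma_1+\gamma_2}2 .$$

With this identity, Eqs. (2.10) and (2.11) reduce for $Q=2$ to the three $+f+$ two-point averages of Ref. [5].

For a uniform fixed boundary, $\langle V_kV_{k'}\rangle=\rho^{k\cdot k'}$. For $Q=3$, comparison of power series in $1-\rho^2$ gives

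$$F_{\sigma\sigma^*}=f_a\rho^{-2/3}+f_b\rho^{1/3}=\rho^{-4/15}\,{}_2F_1\big(-\tfrac15,\tfrac25;\tfrac35;1-\rho^2\big).\tag{2.15}$$

The limit $\rho\to0$ implies $\langle\sigma\rangle_0=[(1+\sqrt5)/2]^{1/2}(2y)^{-2/15}$ for a unit-normalized spin, as the Cardy-Lewellen formula [15] requires. In $F_{\epsilon\epsilon}$, the two terms of Eq. (2.11) each contain a power $\rho^{-4/5}$. These cancel, in accord with the absence of $\epsilon$ from the product $\epsilon\times\epsilon$.

## III. Derivation

### A. Continuation across a fixed segment

Let $X$ be an $r$-component Gaussian field with mean $2\pi H$ and covariance $G$ for each component. For $u,v$ on free segments, put $\Gamma(u,v)=\frac12G(u,v)+\ln|u-v|$. Let $\mathcal V_k(u)={:}e^{ik\cdot X(u)}{:}$, where normal ordering subtracts $-2\ln|u-v|$. Then

$$\Big\langle\prod_a\mathcal V_{k_a}(u_a)\Big\rangle=\prod_{a<b}|u_a-u_b|^{2k_a\cdot k_b}\,\Big[\!\!\Big[e^{2\pi i\sum_ak_a\cdot H(u_a)-\sum_{a,b}k_a\cdot k_b\Gamma(u_a,u_b)}\Big]\!\!\Big].\tag{3.1}$$

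The last factor continues analytically in each $u_a$ into either half plane. The operator $V_k(z)$ of Eq. (2.7) is the continuation of $[-i(u-v)]^{k^2}{:}e^{ik\cdot(X(u)+X(v))/2}{:}$ to $u=z$, $v=\bar z$.

Label by L and R the continuations into the upper half plane from the free segments to the left and right of $I_j$. By the Cauchy-Riemann equations they differ by $i$ times the outward flux through $I_j$. This flux is $C_{jl}$ for $m_l$ and $-2\pi m_j(v)$ for $G(\cdot,v)$. Hence

$$m_l^{\rm L}=m_l^{\rm R}+iC_{jl},\qquad\Gamma^{\rm L}(u,v)=\Gamma^{\rm R}(u,v)-i\pi m_j(v),$$

$$\Gamma^{\rm L}(u,u)=\Gamma^{\rm R}(u,u)-2\pi i\,m_j^{\rm R}(u)+\pi C_{jj},\tag{3.2}$$

where the last relation follows from applying the second to each argument in turn. When $u_a$ is carried past $I_j$, the exponent in Eq. (3.1) therefore changes by

$$-2\pi k_a\cdot\sum_lC_{jl}p_l-\pi k_a^2C_{jj}+2\pi i\,k_a\cdot\sum_bk_b\,m_j(u_b).$$

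The replacement $p_j\to p_j+k_a$ produces exactly the same change in that exponent and the weight (2.6) taken together. Thus, *carrying $\mathcal V_k$ past $I_j$ shifts $p_j$ by $k$*. In the lower half plane the shift is $-k$.

### B. Operator expansion at a switching point

For each root $\beta$ define

$$\chi_\beta=\sqrt2\,{:}\sin\tfrac12\beta\cdot X{:}\,,\qquad\psi_\beta=\sqrt2\,{:}\cos\tfrac12\beta\cdot X{:}\,.$$

Products are defined for $u>v$ and then continued analytically. Wick's theorem gives

$$\chi_\beta(u)\chi_\beta(v)=\frac1{u-v}+2(u-v)\,e_\beta+\dots,\qquad e_\beta=-\tfrac1{16}{:}(\beta\cdot\partial X)^2{:}-\tfrac12{:}\cos\beta\cdot X{:}\,,\tag{3.3}$$

while $\chi_\beta(u)\psi_\beta(v)$ is regular at $u=v$. We introduce

$$E_\alpha=-(z-\bar z)\,\psi_\alpha(z)\psi_\alpha(\bar z),\qquad K_\alpha=(z-\bar z)\,\chi_\alpha(z)\chi_\alpha(\bar z),\qquad T'=\frac4{\ell+2}\sum_{\beta>0}e_\beta.\tag{3.4}$$

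The addition formula for the cosine shows that $E_\alpha+K_\alpha=V_\alpha+V_{-\alpha}$.

We use the following result of Refs. [13]. Each term in the height sum for $Z$ in Eq. (2.9), with any insertions (3.1), is a correlation function of $r$ free bosons with twist operators of weight $r/16$ at the $\zeta_i$. It is Möbius covariant and obeys the Ward identity of $T_{\rm G}=-\frac14{:}(\partial X)^2{:}$.

At a distance $d$ from an endpoint $\zeta$ of $I_j$,

$$X=2\pi p_j-i\sqrt2\sum_{n\in\mathbb Z+1/2}\frac{d^n}nJ_{-n},\qquad[J^\mu_n,J^{\mu'}_{n'}]=n\,\delta^{\mu\mu'}\delta_{n+n',0},\tag{3.5}$$

and the modes with $n>0$ annihilate the twist state $|\zeta\rangle$. For an isolated endpoint, $\Gamma=2\ln(\sqrt d+\sqrt{d'})$. With $a=\beta\cdot J_{-1/2}$ and $b=\beta\cdot J_{-3/2}$, we find

$$-\tfrac18{:}(\beta\cdot\partial X)^2{:}\,|\zeta\rangle=\Big[\frac1{16d^2}+\frac{a^2}{4d}+\frac{ab}2+O(d)\Big]|\zeta\rangle,$$

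$${:}\cos\beta\cdot X{:}\,|\zeta\rangle=\Big[\frac1{16d^2}+\frac{a^2}{4d}+\frac{ab+a^4}6+O(d)\Big]|\zeta\rangle.\tag{3.6}$$

The poles cancel in $e_\beta$, leaving $e_\beta(\zeta)|\zeta\rangle=\frac1{12}(2ab-a^4)|\zeta\rangle$.

For $A_1$, $A_2$, and $D_4$, direct summation over the roots gives

$$\sum_{\beta>0}(\beta\cdot\xi)(\beta\cdot\xi')=\ell\,\xi\cdot\xi',\qquad\sum_{\beta>0}(\beta\cdot\xi)^4=\frac{6\ell}{r+2}(\xi^2)^2.$$

The Virasoro modes of $T_{\rm G}$ satisfy $L_{-2}|\zeta\rangle=J_{-3/2}\cdot J_{-1/2}|\zeta\rangle$ and $(J_{-1/2}^2)^2|\zeta\rangle=(4L_{-1}^2-2L_{-2})|\zeta\rangle$. Therefore

$$T'(\zeta)|\zeta\rangle=\frac{2\ell\,[(r+8)L_{-2}-12L_{-1}^2]}{3(\ell+2)(r+2)}|\zeta\rangle=\Big(L_{-2}-\frac\kappa4L_{-1}^2\Big)|\zeta\rangle,\tag{3.7}$$

where the last step holds for each of the three pairs $(r,\ell)$. For a product $\mathcal O$ of operators $V_\omega$ and $E_\alpha$, this means

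$$\mathcal D_i^{\rm G}\,Z\langle\mathcal O\rangle=Z\langle T'(\zeta_i)\,\mathcal O\rangle.\tag{3.8}$$

Here $\mathcal D_i^{\rm G}$ is the operator (2.2) with the Gaussian weights $\Delta^{\rm G}=\omega^2/4$ for $V_\omega$ and $\Delta^{\rm G}=\frac12$ for $E_\alpha$.

### C. A free fermion for each root

The right-hand side of Eq. (3.8) follows from

$$S(u,v)=\langle\chi_\beta(u)\chi_\beta(v)\,\mathcal O\rangle.$$

Call $V_\omega$ or $E_\alpha$ *odd* if its label has odd scalar product with $\beta$, and *even* otherwise. As a function of $u$, $S$ has three properties.

(i) It is regular at all switching points. Since $\beta\cdot p_j$ is an integer, the sine in $\chi_\beta$ is odd in $d^{1/2}$ by Eq. (3.5). Normal ordering supplies a factor $d^{-1/2}$, so $S$ is analytic at the ends of the initial free segment. On passing $I_j$, the two exponentials in $\chi_\beta$ shift $p_j$ by $\pm\beta/2$. These shifts differ by a root, so after summation $S$ has its original form with the class $c_j+\beta/2$. In this class $\beta\cdot p_j$ is still an integer, and the argument repeats along the whole axis. In particular, the continuations above and below the axis agree.

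(ii) By Eq. (3.1), $S$ is $(u-z_k)^{-1/2}$ times an analytic function near an odd operator, and likewise near $\bar z_k$. It is regular near an even operator. For $E_\beta$ this uses the regularity of $\chi_\beta\psi_\beta$.

(iii) It has the pole $\langle\mathcal O\rangle/(u-v)$ and is $O(1/u)$ at infinity.

Carrying both $u$ and $v$ past a fixed segment shifts its height by 0 or $\pm\beta$. Thus a single function $S$ gives $\langle e_\beta\mathcal O\rangle$ on all free segments.

Put $\Pi_k(u)=(u-z_k)(u-\bar z_k)$, and let $\Pi$ be the product of the $\Pi_k$ over the odd operators. Properties (i)–(iii) imply

$$S=\frac{\mathcal N(u,v)}{(u-v)\sqrt{\Pi(u)\Pi(v)}},\qquad\mathcal N(u,u)=\Pi(u)\langle\mathcal O\rangle,\tag{3.9}$$

where $\mathcal N$ is a symmetric polynomial whose degree in each variable is at most the number of odd operators.

#### 1. At most one odd operator

With no odd operator, $\mathcal N=\langle\mathcal O\rangle$ and $\langle e_\beta\mathcal O\rangle=0$. With one odd operator at $z_1$,

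$$\mathcal N=\tfrac12\big[(u-z_1)(v-\bar z_1)+(u-\bar z_1)(v-z_1)\big]\langle\mathcal O\rangle,\qquad\langle e_\beta\mathcal O\rangle=\tfrac1{16}w_1^2\langle\mathcal O\rangle.\tag{3.10}$$

Setting $u=z_2$ and $v=\bar z_2$ gives $\langle K_\beta\rangle=1$ and $\langle\mathcal O_1K_\beta\rangle=s\langle\mathcal O_1\rangle$, with $s$ as in Eq. (2.10). The second relation also holds for $\mathcal O_1=V_\alpha$ with $\alpha\neq\pm\beta$.

By (i) and (iii), the average of four $\chi_\beta$ is the Pfaffian of $1/(u_a-u_b)$. Hence $\langle K_\beta K_\beta\rangle=\rho^2+\rho^{-2}-1$. Substituting $E_\alpha=V_\alpha+V_{-\alpha}-K_\alpha$ now yields Eq. (2.10) and shows that $F_\epsilon$ in Eq. (2.8) is $\langle E_\alpha\rangle$.

#### 2. Two odd operators

In this case one constant $\lambda$ remains:

$$\mathcal N=\tfrac12\big[\Pi_1(u)\Pi_2(v)+\Pi_2(u)\Pi_1(v)\big]\langle\mathcal O_1\mathcal O_2\rangle+\lambda(u-v)^2.$$

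To find it, let $u\to z_1$ and $v\to\bar z_1$. For $\mathcal O_1=V_\omega$, the most singular term comes from the charge $-(\beta\cdot\omega)\beta/2$ at both $u$ and $v$. This term has coefficient $-\frac12$ in $\chi_\beta\chi_\beta$, and it replaces $\omega$ by its Weyl reflection in $\beta$. Writing $\mathcal O_1^\beta$ for the reflected operator, we obtain from Eq. (3.1)

$$S\simeq-\tfrac12(u-v)\,[\Pi_1(u)\Pi_1(v)]^{-1/2}\langle\mathcal O_1^\beta\mathcal O_2\rangle.\tag{3.11}$$

For $\mathcal O_1=E_\alpha$ the same calculation applies to the terms with equal charges at $z_1$ and $\bar z_1$. For the terms with opposite charges, the factor $-\frac12(u-v)$ is replaced by $\frac12(u-\bar z_1)(v-z_1)/(u-v)$, which has the same limit. So Eq. (3.11) holds in both cases, and $\lambda=-\frac12|\Pi_2(z_1)|\langle\mathcal O_1^\beta\mathcal O_2\rangle$.

We now expand about $u=v$, using

$$\Big(\frac{\Pi_1'}{\Pi_1}-\frac{\Pi_2'}{\Pi_2}\Big)^2=w_1^2+w_2^2-2w_1w_2\frac{1+\rho^2}{1-\rho^2},\qquad\frac{|\Pi_2(z_1)|}{\Pi_1\Pi_2}=-\frac{\rho\,w_1w_2}{1-\rho^2}.$$

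The result is

$$\langle e_\beta\mathcal O_1\mathcal O_2\rangle=\frac{w_1^2+w_2^2}{16}\langle\mathcal O_1\mathcal O_2\rangle-\frac{w_1w_2}8\,\frac{(1+\rho^2)\langle\mathcal O_1\mathcal O_2\rangle-2\rho\langle\mathcal O_1^\beta\mathcal O_2\rangle}{1-\rho^2}.\tag{3.12}$$

### D. Verification of the differential equations

#### 1. Equations at the switching points

For $\mathcal O=1$ we have $\langle T'\rangle=0$, so Eq. (3.8) gives $\mathcal D_iZ=0$.

The operator $V_\omega$ is odd for $\ell\omega^2$ positive roots, and $E_\alpha$ for $2\ell-4$. Summing Eq. (3.10) over the roots gives $\langle T'\mathcal O\rangle=\Delta'w^2\langle\mathcal O\rangle$, with

$$\Delta'=\frac{\ell\omega^2}{4\ell+8}\quad\text{for }V_\omega,\qquad\Delta'=\frac{\ell-2}{2\ell+4}\quad\text{for }E_\alpha.\tag{3.13}$$

By Eq. (2.1), $\Delta^{\rm G}-\Delta'$ equals $\Delta_\sigma$ and $\Delta_\epsilon$, respectively. Hence the profiles (2.8) satisfy $\mathcal D_i(ZF)=0$.

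For a pair of type $a$, exactly $(\ell+2)A$ positive roots make both operators odd, and each of the corresponding reflections produces a pair of type $b$. The same holds with $a,A$ and $b,B$ interchanged. This is how the table in Sec. II C is obtained. For $D_4$, for example, take the roots $\pm\hat e_i\pm\hat e_j$ and the weights $\pm\hat e_i$. The pair $(\hat e_1,\pm\hat e_1)$ is odd for the six roots $\hat e_1\pm\hat e_j$, and $(\hat e_1,\hat e_2)$ for the two roots $\hat e_1\pm\hat e_2$.

Equations (3.8), (3.10), and (3.12) therefore give

$$\mathcal D_i(Z\Phi_a)=-\frac{w_1w_2}2\,ZA\,\frac{(1+\rho^2)\Phi_a-2\rho\Phi_b}{1-\rho^2}\tag{3.14}$$

and the corresponding equation for $\Phi_b$. For $\sigma\epsilon$ and $\epsilon\epsilon$ at $Q=2$, no root makes both operators odd, and the right-hand side is absent.

The derivatives in $\mathcal D_i$ send $f(\rho)$ to $\frac12w_1w_2\,\rho f'$. Thus the combination (2.11) satisfies $\mathcal D_i(ZF)=0$ if

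$$\rho(1-\rho^2)f_a'=A(1+\rho^2)f_a-2B\rho f_b,$$

$$\rho(1-\rho^2)f_b'=B(1+\rho^2)f_b-2A\rho f_a.\tag{3.15}$$

With $f_a=\rho^Ah(\rho^2)$, the first equation reads $Bf_b=\rho^{A+1}[Ah-(1-\rho^2)h']$. The second becomes the hypergeometric equation for $h$ with parameters $A$, $\nu$, and $\frac12(A+1-B)$. The solution regular at $\rho=1$ with $f_a+f_b=1$ there is Eq. (2.12).

At $\rho=1$ the derivatives $f_a'$ and $f_b'$ vanish. The values $f_a=B/(A+B)$ and $f_b=A/(A+B)$ are the fractions of pairs of the two types.

#### 2. Equations at the bulk points

According to Ref. [11], $T'$ and $T_{\rm P}=T_{\rm G}-T'$ are commuting Virasoro fields in the unitary chiral algebra of the lattice $\sqrt2R$. The central charge of $T_{\rm P}$ is $2r/(\ell+2)=\frac12,\frac45,1$, which is that of the Potts model.

The weight of $\chi_\beta$ under $T'$ is $\frac4{\ell+2}\big(\frac12+\frac{2\ell-4}{16}\big)=\frac12$. Its weight under $T_{\rm P}$ is thus zero, and by unitarity it commutes with $T_{\rm P}$. Section III C therefore remains valid with any number of insertions of $T_{\rm P}$.

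In Gaussian averages of the primary operators, $\partial_{z_k}$ acts as $L^{\rm P}_{-1}+L'_{-1}$, and $L'_{-1}$ is given by the residue of $T'(u)$ at $z_k$. By Eqs. (3.13)–(3.15), this residue cancels the derivative of the factors $y_k^{2\Delta'_k}$ and $f_{a,b}$ that convert the Gaussian averages into $ZF\prod_ky_k^{-2\Delta_k}$. On the latter function $\partial_{z_k}$ consequently acts as $L_{-1}^{\rm P}$ alone, and the same holds at $\bar z_k$.

The function thus obeys the Ward identity of $T_{\rm P}$. Since singular vectors vanish in a unitary module, it satisfies all the bulk null-vector equations. This completes the verification of (a).

### E. Merging of switching points

The signed integrals of $u^{b-1}/|Y|$ over all $N$ free segments add to zero. Hence $|\det M|$ does not depend on which free segment is omitted, and all segments can be treated alike.

Let a free segment shrink to length $\delta$ at $x$. Only equal heights on its two sides survive in leading order, which is possible only for equal colors. In that case $C$, $H$, and $G$ tend to their values in the merged geometry. Using the polynomials $1$ and $(u-x)u^{b-1}$ as a basis, we find

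$$|\det M|\to|\det M'|\prod_l|x-\zeta_l|^{-1/2},$$

where $l$ runs over the remaining points. This cancels the dependence on $x$ of the prefactor in Eq. (2.9). Thus Eq. (2.3) holds with $\eta=1$ or 0.

Now let $I_j$ shrink at $x$. The small segment acts as a point source:

$$m_j(z)\simeq\frac{C_{jj}}{2\pi}G'(z,x),\qquad\frac\pi{C_{jj}}\simeq\ln\frac4\delta+\Gamma'(x,x).$$

Complete the square in $p_j$. Its center tends to $H'(x)$, and the remaining quadratic form tends to $C'$. The root lattice has cell volume $\sqrt Q$ and dual $P$. Poisson summation over $p_j$ therefore replaces $I_j$ by

$$Q^{-1/2}C_{jj}^{-r/2}\sum_{k\in P}(\delta/4)^{k^2}e^{-2\pi ik\cdot c_j}\,\mathcal V_k(x),\tag{3.16}$$

each term being correct to leading order.

Let $\tilde M$ be the matrix (2.5) formed with fixed instead of free segments, and let $\hat C$ be $C$ with one row and column removed. The matrices $M$ and $\tilde M$ give the increments and the fluxes of the harmonic functions in Eq. (2.4), so $|\det\tilde M|=|\det M|\det\hat C$. We have $\det\hat C\simeq C_{jj}\det\hat C'$, and $\tilde M$ degenerates as $M$ did above. The factor $C_{jj}^{-r/2}$ then cancels in $Z$, and the term $k=0$ gives Eq. (2.3) with $\eta=Q^{-1/2}$.

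For $N=1$, $F_\sigma=e^{2\pi i\omega\cdot c_1}(\cos\frac\gamma2)^{\omega^2}$, with $\gamma$ the angle subtended by the free boundary. This has the required limits, so (b) holds.

### F. Identification with the Potts averages

The Appendix shows that (a)–(c) determine $Z$ and $F_\sigma$. The stress tensor then follows from the Ward identity. For the remaining averages, let $D$ be the difference between the Potts value of $ZF$ and our expression.

#### 1. Averages containing an operator degenerate at level two

This class comprises $F_\epsilon$, $F_{\sigma\epsilon}$, and $F_{\epsilon\epsilon}$, taken in that order, together with $F_{\sigma\sigma}$ for $Q=2$. Let the degenerate operator approach a fixed segment.

In our expressions $g=O(y^2)$, and $s$, $s'$, $f_a$, and $f_b$ are stationary at $\rho=1$. The terms linear in $y$ are linear in the label of the operator and cancel in the sum over labels. Our expressions therefore reduce to the known average with one operator fewer, up to $O(y^2)$. By (d) so do the Potts averages, and $D=O(y^2)$.

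The level-two equation allows a nonzero solution to begin only with $y^0$ or $y^{(8\Delta+1)/3}$. The second exponent is $\frac53$, $\frac75$, or 1 for $\epsilon$, and $\frac12$ for the Ising spin. All are less than 2. Hence $D$ vanishes near the segment, and by analyticity everywhere.

#### 2. The spin-spin averages for $Q=3$

Let $z_2$ approach a point $x$ of a free segment. By (d) and Eq. (2.7), $D$ contains only the powers $y_2^{2/3+n}$ with $n=0,1,\dots$. The null-vector equation for $\sigma$ allows only the leading exponents $0,\frac1{15},\frac25,\frac23,\frac75,3$. It is thus enough to show that the coefficient of $y_2^{2/3}$ vanishes.

In the Potts model this coefficient is an insertion of the boundary spin at $x$. The same operator is the leading color-dependent term produced by a short fixed segment at $x$. In our expression the coefficient is an insertion of $\sum_\omega\mathcal V_\omega(x)$. By Eq. (3.16), this too is the leading color-dependent term of a short fixed segment.

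Since $Z$ and $ZF_\sigma$ agree for $N+1$ fixed segments, the two coefficients agree up to a constant factor. Omitting the spin at $z_1$ shows that the factor is 1. Hence $D=0$.

#### 3. The spin-spin averages for $Q=4$

Here $\sigma$ has no null vector, and the preceding argument is not available. Equation (2.11) satisfies the equations at the switching points and has the merging limits (2.3). It also reduces to $F_\sigma(z_1)F_\sigma(z_2)$ at leading order near a fixed segment. I have not shown that it is the only function with these properties.

## IV. Concluding remarks

The one and two-point averages of Ref. [5] have been extended from particular Ising boundary sequences to all sequences of fixed and free segments in the two, three, and four-state Potts models. The only step left open is the uniqueness of $\langle\sigma\sigma\rangle$ at $Q=4$. Since $m_j$, $G$, $g$, and $\rho$ are conformally invariant, Eqs. (2.8) and (2.11) hold unchanged in strips, rectangles, and other simply connected domains, once $\langle\phi\rangle_0$ is taken in that domain.

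The derivation rests on properties (a)–(d) of the conformally invariant scaling limit. No statement about convergence of the lattice model is made, and the logarithmic corrections of the lattice four-state model are not included. Non-integer $Q$, and boundaries on which only some of the colors are allowed, are not covered.

## Appendix: Uniqueness of $Z$ and $F_\sigma$

For $Z$ alone, a uniqueness theorem of this kind is due to Flores and Kleban [16]. The following argument includes the bulk spin.

Map the half plane onto the unit disk, with $z$ at the center and the $n=2N$ switching points at angles $\theta_j$. Let $D$ be the real or imaginary part of the difference between the Potts value of $ZF$ and ours. Here $F=1$ and $x_\phi=0$, or $F=F_\sigma$ and $x_\phi=2\Delta_\sigma$. We use induction on $N$. The sum of the $n$ equations (2.2) becomes

$$\sum_j\Big[\frac\kappa2\partial_j^2+\sum_{i\ne j}\Big(\cot\frac{\theta_{ji}}2\,\partial_j-\frac t2\csc^2\frac{\theta_{ji}}2\Big)\Big]D=n\Big[\frac{(6-\kappa)(\kappa-2)}{8\kappa}-x_\phi\Big]D.\tag{A1}$$

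Put $\Omega=\prod_{i<j}\sin\frac12\theta_{ji}$. It satisfies

$$-\nabla^2\ln\Omega=\tfrac12\sum_{i<j}\csc^2\tfrac12\theta_{ji}=|\nabla\ln\Omega|^2+\tfrac1{12}n(n^2-1).$$

It follows that $\Omega^{-2t}$ and $\Omega^{2/\kappa}$ are eigenfunctions of the operator in Eq. (A1), the latter with eigenvalue $-n(n^2-1)/2\kappa$. Thus $\varphi=\Omega^{2t}D$ obeys

$$-\tfrac\kappa2\nabla\cdot(\mu\nabla\varphi)=\Lambda\mu\varphi,\qquad\mu=\Omega^{2-8/\kappa}\le1,\tag{A2}$$

for a constant $\Lambda$. The positive function $\Omega^{2t+2/\kappa}$ obeys the same equation with $\Lambda$ replaced by $\Lambda_0$, where

$$\frac{\Lambda_0-\Lambda}n=\frac{4n^2-(\kappa-4)^2}{8\kappa}-x_\phi\ \ge\ 1-\frac\kappa8-2\Delta_\sigma>0.\tag{A3}$$

The function $\varphi$ is bounded. For the Potts term this follows from (c). For our term we have $|F_\sigma|\le1$, so it suffices to bound $Z$. Let $\vartheta$ be the sum in Eq. (2.6) for scalar integer heights. The lattice $P$ is contained in a rectangular lattice. By Poisson summation, rescaling $C$ by a constant changes $\vartheta$ by at most a bounded factor. Hence $\Theta\le{\rm const}\times\vartheta^r$. Thomae's formula [17] states that

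$$\vartheta^4=(\det M)^2\prod_{i<j,\ j-i\ {\rm even}}\zeta_{ji}.$$

Therefore

$$Z\le{\rm const}\times\prod_{i<j}\zeta_{ji}^{-2t}\prod_{i<j,\ j-i\ {\rm even}}\zeta_{ji}^{r/4}.$$

Both sides are Möbius covariant with weight $t$. In the disk the second product is bounded, so $\Omega^{2t}Z$ is bounded.

By (b) and the induction hypothesis, $\varphi\to0$ on the faces of the configuration space, where exactly one pair of angles coincides. The remaining boundary strata have codimension at least two. They can be removed by cutoff functions $\tau$ that tend to 1 and satisfy $\int|\nabla\tau|^2\to0$.

For $\varepsilon>0$ put $\varphi_\varepsilon=\max(\varphi-\varepsilon,0)$, so that $\tau\varphi_\varepsilon$ has compact support. The existence of a positive solution with eigenvalue $\Lambda_0$ gives the inequality below. Multiplying Eq. (A2) by $\tau^2\varphi_\varepsilon$ and integrating gives the equality:

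$$\Lambda_0\int\mu\tau^2\varphi_\varepsilon^2\le\frac\kappa2\int\mu|\nabla(\tau\varphi_\varepsilon)|^2=\Lambda\int\mu\tau^2\varphi\,\varphi_\varepsilon+\frac\kappa2\int\mu\varphi_\varepsilon^2|\nabla\tau|^2.\tag{A4}$$

Let $\tau\to1$ and then $\varepsilon\to0$. Since $\Lambda_0>\Lambda$, the positive part of $\varphi$ vanishes. The same argument applies to $-\varphi$, and so $D=0$.

## References

[1] A. A. Belavin, A. M. Polyakov, and A. B. Zamolodchikov, Nucl. Phys. B **241**, 333 (1984).

[2] J. L. Cardy, Nucl. Phys. B **240**, 514 (1984); **275**, 200 (1986); **324**, 581 (1989).

[3] T. W. Burkhardt and T. Xue, Phys. Rev. Lett. **66**, 895 (1991); Nucl. Phys. B **354**, 653 (1991).

[4] T. W. Burkhardt and I. Guim, Phys. Rev. B **47**, 14306 (1993).

[5] T. W. Burkhardt and E. Eisenriegler, arXiv:2008.04274.

[6] D. Chelkak, C. Hongler, and K. Izyurov, arXiv:2103.10263.

[7] J. J. H. Simmons and P. Kleban, arXiv:1103.2458; J. J. H. Simmons, P. Kleban, S. M. Flores, and R. M. Ziff, arXiv:1103.5691.

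[8] S. M. Flores, J. J. H. Simmons, P. Kleban, and R. M. Ziff, arXiv:1608.00170.

[9] M. Downing, J. L. Jacobsen, R. Nivesvivat, and H. Saleur, arXiv:2602.12000.

[10] I. Affleck, M. Oshikawa, and H. Saleur, Nucl. Phys. B **594**, 535 (2001), arXiv:cond-mat/0009084.

[11] C. Dong, H. Li, G. Mason, and S. P. Norton, in *The Monster and Lie Algebras* (de Gruyter, Berlin, 1998), p. 27.

[12] P. Goddard, A. Kent, and D. Olive, Phys. Lett. B **152**, 88 (1985).

[13] Al. B. Zamolodchikov, Nucl. Phys. B **285**, 481 (1987); L. Dixon, D. Friedan, E. Martinec, and S. Shenker, Nucl. Phys. B **282**, 13 (1987).

[14] M. C. N. Cheng, T. Gannon, and G. Lockhart, arXiv:2002.11125.

[15] J. L. Cardy and D. C. Lewellen, Phys. Lett. B **259**, 274 (1991).

[16] S. M. Flores and P. Kleban, Commun. Math. Phys. **333**, 435 (2015).

[17] D. Mumford, *Tata Lectures on Theta II* (Birkhäuser, Boston, 1984), Chap. IIIa.
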